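\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\cent}{\mathfrak{c}}
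\newcommand{\CC}{\mathcal{C}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CS}{\mathcal{S}}

\begin{document}

\begin{center}
{\Large \bf Vertex Algebras Associated to Extended Affine Lie Algebras of Arbitrary Nullity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Kong, Li, Tan and Wang identified the restricted modules for a one-dimensional central extension of a twisted multiloop algebra with those twisted modules for a toroidal vertex algebra which satisfy an equivariance condition. We show that this condition is automatic, and we prove a correspondence with no side condition for the universal central extension. We then remove the exception of the irrational Lie tori. For the core of every nondegenerate extended affine Lie algebra of positive nullity, the restricted modules are exactly the equivariant $\phi$-coordinated quasi modules for a vertex algebra, and the integrable ones are those for an explicit quotient. The same holds for the whole algebra if it has maximal type and a polynomial affine cocycle. For arbitrary extended affine Lie algebras it fails, even for maximal type in nullity three.
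\end{abstract}

\section{Introduction}

Extended affine Lie algebras (EALAs) are the analogues of affine Kac-Moody algebras in higher nullity \cite{AABGP}. By a theorem of Neher \cite{N2}, each of them is built from a centerless Lie torus $L$, a central extension $K$ of $L$ called the core, a Lie algebra of derivations and a cocycle. The torus $L$ is either a twisted multiloop algebra \cite{ABFP} or $\fsl_l(Q)$ for an irrational quantum torus $Q$. In nullity one, restricted modules are the (twisted) modules for affine vertex algebras. Li \cite{Li2} expressed the expectation that all EALAs are linked to vertex algebras, and the question is raised again in \cite{CTY}.

One approach uses the toroidal vertex algebras of \cite{LTW}. The main theorem of \cite{KLTW2} describes the restricted modules for a twisted multiloop algebra with one central element adjoined, as twisted modules subject to an equivariance condition. It does not reach the other central elements, the derivations, or the irrational Lie tori. Particular modules for larger algebras were constructed from twisted modules in \cite{BL} and \cite{BK}.

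A second approach uses Li's quasi modules and $\phi$-coordinated modules \cite{Li2,Li3}. After the work in \cite{CLiTW} and \cite{CLT}, Chen, Tan and Yu \cite{CTY} obtained category isomorphisms for EALAs of maximal type and nullity $2$. Chen, Liao, Tan and Wang \cite{CLTW2} then proved such an isomorphism for every \emph{maximal quasi vertex Lie algebra}. Their examples include quantum torus Lie algebras in several variables. In this paper we treat all centerless Lie tori and all nullities. The main tools are two criteria for maximality which need no knowledge of the center.

We describe the results more precisely, beginning with toroidal vertex algebras. The equivariance condition in \cite[Theorem 4.7]{KLTW2} holds for every twisted module (Proposition \ref{p-auto}). Next let $L$ be a twisted multiloop algebra, or a centerless Lie torus graded by $\Z\times\Z^r$ whose centroid contains a nonzero element of degree $(N,0)$ with $N>0$. We construct a toroidal vertex algebra whose twisted modules are exactly the modules for the universal central extension of $L$ that are restricted in the sense of \cite{KLTW2} (Theorem \ref{t-toroidal}). For Lie tori, the condition on the centroid is also necessary (Proposition \ref{p-sharp}).

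For the remaining Lie tori we must therefore pass to quasi modules. Our main result, Theorem \ref{t-main}, concerns any EALA $E$ of positive nullity which is nondegenerate or whose centerless core has a nontrivial centroid. For each $\ell\in\C$ it gives a vertex algebra $V(\ell)$ and an isomorphism of categories
$$
\left\{\begin{array}{c}\text{restricted modules of level }\ell\\ \text{for the core of }E\end{array}\right\}
\ \cong\
\left\{\begin{array}{c}\text{equivariant $\phi$-coordinated}\\ \text{quasi $V(\ell)$-modules}\end{array}\right\},
$$
under which the integrable modules are the modules for an explicit quotient of $V(\ell)$. The core need not be centrally closed. The theorem also covers $E$ itself when $E$ has maximal type and its cocycle is polynomial, for example zero. Thus every centerless Lie torus of positive nullity has an EALA of maximal type with a correspondence of the kind found in \cite{CTY}.

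It is natural to hope that the same is true of every EALA. We show that it is not. There are counterexamples in every nullity $\ge2$, and counterexamples of maximal type in every nullity $\ge3$ (Proposition \ref{p-counter}). For the cores of degenerate EALAs with trivial centroid we obtain only a full subcategory (Remark \ref{r-degenerate}).

Section 2 contains the results on local fields and central extensions. Section 3 deals with toroidal vertex algebras. The main theorem is proved in Section 4, and the negative results in Section 5.

\section{Local fields and quasi modules for vertex algebras}

This section recalls the theorem of \cite{CLTW2} in a convenient form and proves the two criteria for its hypothesis.

All vector spaces are complex, and $\N$ is the set of nonnegative integers. Put $\Lambda=\Z\times\Z^r$ and $e_0=(1,0)$. A \emph{graded} Lie algebra is a $\Lambda$-graded Lie algebra $\fa=\bigoplus\fa_{n,\m}$, and we write $\fa_{(n)}=\bigoplus_\m\fa_{n,\m}$.

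\begin{de}
An $\fa$-module $W$ is \emph{restricted} if, for all $w\in W$ and $\m\in\Z^r$, we have $\fa_{n,\m}w=0$ for $n\gg0$. It is \emph{uniformly restricted} if, for all $w\in W$, we have $\fa_{(n)}w=0$ for $n\gg0$.
\end{de}

The second notion is the one used in \cite{KLTW2}. The module
\begin{equation}\label{e-univ}
W_\fa=\bigoplus_{k\ge1}U(\fa)\Big/\sum_{n\ge k}U(\fa)\fa_{(n)}
\end{equation}
is uniformly restricted, and it is faithful by the PBW theorem. Every uniformly restricted module is a quotient of a direct sum of copies of $W_\fa$.

A \emph{field of degree $\m$} is a series $a=a(z)=\sum_na_nz^{-n}$ with $a_n\in\fa_{n,\m}$. Let $\CF(\fa)$ be the $\Z^r$-graded space of finite sums of such fields. It is an $\fa$-module under
$$(x\cdot b)_n=[x,b_{n-p}]\qquad(x\in\fa_{(p)}).$$

Let $G$ be a subgroup of $\C^\times$. A function from $\Z$ to a vector space is a \emph{$G$-polynomial} if it is a finite sum $p\mapsto\sum g^pp^ju_{g,j}$ over $g\in G$ and $j\in\N$. Equivalently, it is killed by a nonzero polynomial in the shift $p\mapsto p+1$ whose roots lie in $G$. The vectors $u_{g,j}$ are unique and are linear combinations of values of the function. A $G$-polynomial which vanishes on a half-line is zero.

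The ring $R_G$ of scalar $G$-polynomials acts on $\CF(\fa)$ by $(fa)_n=f(n)a_n$. This action is generated by $z\frac{d}{dz}$ and the substitutions $z\mapsto gz$, $g\in G$. We have
\begin{equation}\label{e-shift}
x\cdot(fb)=f(\,\cdot-p)\,(x\cdot b)\qquad(x\in\fa_{(p)}).
\end{equation}
Call $a,b\in\CF(\fa)$ \emph{$G$-local} if $p\mapsto a_p\cdot b$ is a $G$-polynomial. Since
$$[a(z),b(w)]=\sum_p(w/z)^p(a_p\cdot b)(w),$$
this means that $q(z/w)[a(z),b(w)]=0$ for a nonzero polynomial $q$ with roots in $G$. The relation is therefore symmetric. It is preserved by sums and by the action of $R_G$.

\begin{de}
A \emph{$G$-system} on $\fa$ is a graded subspace $\CC\subset\CF(\fa)$ of pairwise $G$-local fields, stable under $R_G$ and $\fa$, whose coefficients span $\fa$. Put $I_n=\{f\in R_G\mid f(n)=0\}$ and
$$M(\CC)=\bigoplus_{n\in\Z}\CC/I_n\CC,$$
and let $a[n]$ be the class of $a$ in the $n$-th summand. The system is \emph{maximal} if the surjection $\pi:M(\CC)\to\fa$, $a[n]\mapsto a_n$, is injective.
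\end{de}

In the language of \cite{CLTW2}, $(\fa,\CC,1)$ is a quasi vertex Lie algebra. Its associated group may be taken to be $G$, as $\CC$ is stable under all the substitutions $z\mapsto gz$. The space $M(\CC)$ is spanned by symbols $a[n]$ subject to the coefficients of all $R_G$-linear relations in $\CC$, so the two notions of maximality agree.

\begin{de}[\cite{Li3,CLTW2}]
Let $V$ be a vertex algebra on which $G$ acts by automorphisms, and write $Y(u,z)=\sum u_{(n)}z^{-n-1}$. An \emph{equivariant $\phi$-coordinated quasi $V$-module}, here simply a \emph{quasi module}, is a space $W$ with a linear map $Y_W(\cdot,z):V\to\Hom(W,W((z)))$ satisfying the following conditions. First, $Y_W(\vac,z)=1_W$ and $Y_W(gv,z)=Y_W(v,g^{-1}z)$ for $g\in G$. Second, for $u,v\in V$ there is a nonzero polynomial $q$ with roots in $G$ such that $q(z_1/z)Y_W(u,z_1)Y_W(v,z)$ lies in $\Hom(W,W((z_1,z)))$ and
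\begin{equation}\label{e-assoc}
q(e^{z_0})Y_W(Y(u,z_0)v,z)=\big(q(z_1/z)Y_W(u,z_1)Y_W(v,z)\big)\big|_{z_1=ze^{z_0}}.
\end{equation}
\end{de}

\begin{thm}[{\cite[Theorem 1.4]{CLTW2}; see also \cite{CLTW1}}]\label{t-CLTW}
Let $\CC$ be a maximal $G$-system on $\fa$. There is a vertex algebra $V_\CC$, generated by $\CC$ and carrying an action of $G$, such that the rule $Y_W(a,z)=a(z)$, $a\in\CC$, identifies the category of quasi $V_\CC$-modules with the category of $\fa$-modules $W$ satisfying $a(z)W\subset W((z))$ for all $a\in\CC$.
\end{thm}

Here $V_\CC$ is the universal enveloping vertex algebra for the products $a_{(j)}b=j!\,u_{1,j}$, $j\in\N$, where $a_p\cdot b=\sum g^pp^ju_{g,j}$. In particular, it inherits the $\Z^r$-grading of $\CC$.

\begin{lem}\label{l-basic}
Let $W$ be a quasi $V_\CC$-module.

(a) The kernel of $Y_W(\cdot,z)$ is a $G$-stable ideal.

(b) If $[Y_W(u,z_1),Y_W(u,z)]=0$, then $Y_W((u_{(-1)})^k\vac,z)=Y_W(u,z)^k$ for $k\in\N$.

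(c) Let $\theta\in\Hom(\Lambda,\C)$ and $d\in\End W$. If
\begin{equation}\label{e-der}
[d,Y_W(v,z)]=\Big(\theta(0,\m)-\theta(e_0)z\frac{d}{dz}\Big)Y_W(v,z)\qquad(\deg v=\m)
\end{equation}
holds for all homogeneous $v\in\CC$, then it holds for all homogeneous $v\in V_\CC$.
\end{lem}

\begin{proof}
The series $q(e^{z_0})$ is invertible in $\C((z_0))$, so (a) follows from the axioms. If $Y_W(u,z_1)$ and $Y_W(v,z)$ commute, their product already lies in $\Hom(W,W((z_1,z)))$. Then $q$ cancels from (\ref{e-assoc}), and $Y_W(u_{(-1)}v,z)=Y_W(u,z)Y_W(v,z)$. Induction gives (b). The operator $z_1\partial_{z_1}+z\partial_z$ kills $q(z_1/z)$ and becomes $z\partial_z$ after the substitution in (\ref{e-assoc}). Hence (\ref{e-der}) passes from $u$ and $v$ to every $u_{(n)}v$, which proves (c).
\end{proof}

The next lemma is a form of Dong's lemma (cf.\ \cite{Li1,Li2}). Its hypothesis is needed only modulo the center.

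\begin{lem}\label{l-dong}
Let $Z$ be a graded central ideal of $\fa$. Suppose that the images of $a,b,c\in\CF(\fa)$ in $\CF(\fa/Z)$ form three $G$-local pairs. Then $a$ and $c_j\cdot b$ are $G$-local in $\CF(\fa)$ for every $j\in\Z$.
\end{lem}

\begin{proof}
Let $X$ and $Y$ be the shifts in $p$ and $j$, and consider
$$\Phi(p,j)=a_p\cdot(c_j\cdot b)=c_j\cdot(a_p\cdot b)+(a_p\cdot c)_{p+j}\cdot b.$$
The ideal $Z$ kills $\CF(\fa)$, and $\fa$ kills $\CF(Z)$. So there are nonzero polynomials $f_1,f_2,f_3$ with roots in $G$ such that $f_1(Y)$ kills $\Phi$, while $f_2(X)$ and $f_3(XY^{-1})$ kill the first and second terms on the right, respectively.

Write $f_1(Y)=\prod_i(Y-g_i)$. We have $f_3(g_i^{-1}X)\equiv f_3(XY^{-1})$ modulo $Y-g_i$. Hence $\prod_if_3(g_i^{-1}X)$ lies in the ideal generated by $f_3(XY^{-1})$ and $f_1(Y)$. It follows that $f_2(X)\prod_if_3(g_i^{-1}X)$ kills $\Phi$, and this polynomial has its roots in $G$.
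\end{proof}

\begin{coro}\label{c-closure}
A set of pairwise $G$-local homogeneous fields is contained in a graded space of pairwise $G$-local fields which is stable under all of its own coefficients.
\end{coro}

\begin{proof}
Enlarge the set to a maximal one, $S$. For $b,c\in S$, Lemma \ref{l-dong} with $Z=0$ shows that $c_j\cdot b$ is local with $S$. A second application shows that it is local with itself. Thus $c_j\cdot b\in S$, and we take the span of $S$.
\end{proof}

\begin{prop}\label{p-uce}
Let $L$ be a perfect graded Lie algebra with a $G$-system $\bar\CC$, and let $K$ be its universal central extension. Let $\CB$ be the preimage of $\bar\CC$ in $\CF(K)$. Then $\CC=K\cdot\CB$ is a maximal $G$-system on $K$.
\end{prop}

\begin{proof}
The space $\CB$ is stable under $K$ and $R_G$. So is $\CC$, by (\ref{e-shift}), and $K\cdot\CC=\CC$ because $K$ is perfect. Every homogeneous element of $K$ is a coefficient of a field in $\CB$. Hence the coefficients of $\CC$ span $[K,K]=K$, and $\CC$ is pairwise $G$-local by Lemma \ref{l-dong}.

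By (\ref{e-shift}), the rule $x\cdot b[n]=(x\cdot b)[n+p]$ for $x\in K_{(p)}$ makes $M(\CC)$ a $K$-module, and $\pi$ is a module map. Define $[\xi,\eta]=\pi(\xi)\cdot\eta$. To see that this is skew, write $a_p\cdot b=\sum_if_i(p)u_i$ with $f_i\in R_G$ and $u_i\in\CC$. Since $(b_n\cdot a)_k=-(a_{k-n}\cdot b)_k$, we get
$$b_n\cdot a=-\sum_if_i(\,\cdot-n)u_i\equiv-a_p\cdot b\pmod{I_{p+n}\CC}.$$
The Jacobi identity follows from the module axiom. Thus $M(\CC)$ is a Lie algebra, and $\ker\pi$ is central in it. It is perfect because $K\cdot\CC=\CC$. As $K$ is centrally closed, $\pi$ is an isomorphism.
\end{proof}

For other central extensions we adjoin every central field, whether or not it occurs in a commutator.

\begin{prop}\label{p-any}
Let $\bar\CC$ be a maximal $G$-system on a graded Lie algebra $L$ with $L\cdot\bar\CC=\bar\CC$. Let $K\to L$ be any graded central extension. Then the preimage $\CB$ of $\bar\CC$ in $\CF(K)$ is a maximal $G$-system on $K$.
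\end{prop}

\begin{proof}
Let $Z$ be the kernel. We have $\CB=K\cdot\CB+\CF(Z)$, so $\CB$ is a $G$-system by Lemma \ref{l-dong}. Suppose $a\in\CB$ and $a_n=0$. The image of $a$ lies in $I_n\bar\CC$, so $a$ is congruent modulo $I_n\CB$ to some $c\in\CF(Z)$, and $c_n=0$. Define $c'\in\CF(Z)$ by $c'_n=0$ and $c'_k=c_k/(k-n)$ for $k\ne n$. Then $c=(\,\cdot-n)c'\in I_n\CB$.
\end{proof}

\section{Toroidal vertex algebras and twisted modules associated to universal central extensions}

In this section $r\ge1$. We first recall what we need from \cite{LTW} and \cite{KLTW2}. Put $\x=(x_1,\dots,x_r)$ and
$$\mathcal{E}(W,r;N)=\Hom\big(W,W[[x_1^{\pm1},\dots,x_r^{\pm1}]]((x_0^{1/N}))\big).$$
A \emph{toroidal vertex algebra} is a space $V$ with a vector $\vac$ and a linear map $Y:V\to\mathcal{E}(V,r;1)$ such that $Y(\vac;x_0,\x)=1_V$, the series $Y(v;x_0,\x)\vac$ has no negative powers of $x_0$, and (\ref{e-jacobi}) below holds with $W=V$ and $s=0$. Let $\sigma$ be an automorphism with $\sigma^N=1$. A \emph{$\sigma$-twisted module} is a space $W$ with a linear map $Y_W:V\to\mathcal{E}(W,r;N)$ such that $Y_W(\vac;x_0,\x)=1_W$ and, whenever $\sigma u=e^{2\pi is/N}u$,
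\begin{align}\label{e-jacobi}
&z_0^{-1}\delta\Big(\frac{x_0-y_0}{z_0}\Big)Y_W(u;x_0,\z\y)Y_W(v;y_0,\y)\nonumber\\
&\quad-z_0^{-1}\delta\Big(\frac{y_0-x_0}{-z_0}\Big)Y_W(v;y_0,\y)Y_W(u;x_0,\z\y)\nonumber\\
&=y_0^{-1}\delta\Big(\frac{x_0-z_0}{y_0}\Big)\Big(\frac{x_0-z_0}{y_0}\Big)^{-s/N}Y_W(Y(u;z_0,\z)v;y_0,\y).
\end{align}
For such $u$ we write
$$Y_W(u;x_0,\x)=\sum_\m Y_W(u;x_0,\m)\x^{-\m}=\sum_{p\in s/N+\Z}\ \sum_\m u_{p,\m}x_0^{-p-1}\x^{-\m}.$$
Identity (\ref{e-jacobi}) gives the commutator formula
\begin{equation}\label{e-comm}
[u_{p,\m},v_{p',\m'}]=\sum_{j\ge0}\binom pj(u_{j,\m}v)_{p+p'-j,\m+\m'}.
\end{equation}
It also gives an iterate formula, which expresses each mode of $u_{k,\m}v$, applied to a vector, as a finite sum of products of modes of $u$ and $v$. Consequently module structures, submodules and homomorphisms are determined on $\sigma$-homogeneous generators of $V$.

Take $v=\vac$ in (\ref{e-jacobi}), set $z_0=0$ and apply $\Res_{x_0}(x_0/y_0)^{s/N}$. Comparing coefficients of $\z^{-\m}$ gives
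\begin{equation}\label{e-component}
Y_W(u_{-1,\m}\vac;y_0,\y)=Y_W(u;y_0,\m)\y^{-\m}.
\end{equation}
The untwisted case of this identity is in \cite{KLTW1}.

\begin{prop}\label{p-auto}
In the notation of \cite[Theorem 4.7]{KLTW2}, every $\tilde\sigma_0$-twisted $V_{\mathcal L}(\ell,0)$-module satisfies the equivariance condition of that theorem. Thus the restricted modules of level $\ell$ considered there correspond to all $\tilde\sigma_0$-twisted $V_{\mathcal L}(\ell,0)$-modules.
\end{prop}

\begin{proof}
The algebra $V_{\mathcal L}(\ell,0)$ is generated by a simple Lie algebra $\g$ with commuting automorphisms $\sigma_i$ of orders $N_i$. Put $\omega_i=e^{2\pi\sqrt{-1}/N_i}$. The condition is that, for $1\le i\le r$, replacing $v$ by $\sigma_iv$ in $Y_W(v;x_0,\x)$ amounts to replacing $x_i$ by $\omega_i^{-1}x_i$.

Let $a\in\g$ satisfy $\sigma_ia=\omega_i^{k_i}a$ for $1\le i\le r$. By the construction of $V_{\mathcal L}(\ell,0)$, we have $a_{-1,\m}\vac=0$ unless $m_i\equiv k_i\pmod{N_i}$ for all these $i$. By (\ref{e-component}), only such $\m$ occur in $Y_W(a;x_0,\x)$. This is the condition for $v=a$, and the iterate formula extends it to all $v$.
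\end{proof}

We shall use the following construction \cite[Theorem 3.5, Corollaries 3.6 and 3.7]{KLTW2}. Let $\sigma$ act on $x_0^{-s/N}\mathcal{E}(W,r;1)$ by $e^{2\pi is/N}$. Let $U\subset\mathcal{E}(W,r;N)$ be a $\sigma$-stable subspace in which each commutator $[u(x_0,\x),v(y_0,\y)]$ is killed by a power of $x_0-y_0$. Then $U$ generates a toroidal vertex algebra $\langle U\rangle\subset\mathcal{E}(W,r;N)$ with automorphism $\sigma$, and $W$ is a faithful $\sigma$-twisted module with $Y_W(u;x_0,\x)=u(x_0,\x)$. Moreover, the products $u_{j,\m}v$ for $j\ge0$ can be read off from any commutator relation of the form (\ref{e-comm}) on $W$.

For the rest of the section we assume:
\begin{quote}
$(*)$\ $L$ is a finitely generated perfect graded Lie algebra with finite-dimensional homogeneous components, and its centroid contains an invertible element $\zeta$ of degree $Ne_0$, $N>0$.
\end{quote}
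Every twisted multiloop algebra $L=\bigoplus_\lambda\g_\lambda\otimes t^\lambda$ satisfies $(*)$. Indeed, $\g=[\g,\g]$ gives $L_\lambda=\sum_\mu[L_\mu,L_{\lambda-\mu}]$ with $\mu$ within a fixed distance of $\lambda/2$, so finitely many components generate $L$. The Lie algebra in \cite[Theorem 4.7]{KLTW2} is a quotient of the universal central extension of this $L$.

Let $K$ be the universal central extension of $L$. For $x,y\in L$ let $\{x,y\}\in K$ be the bracket of arbitrary lifts. For $a\in L_{s,\m}$ and $p\in s/N+\Z$ put $a(p)=\zeta^{p-s/N}a\in L_{Np,\m}$.

\begin{lem}\label{l-affine}
For homogeneous $a,b\in L$ there are unique series $a\circ_jb=\sum_k(a\circ_jb)_kx_0^{-k-1}$, $j=0,1$, with coefficients in $K$ and with $k$ running over the possible values of $p+p'$, such that
\begin{equation}\label{e-circ}
\{a(p),b(p')\}=(a\circ_0b)_{p+p'}+p\,(a\circ_1b)_{p+p'-1}.
\end{equation}
The element $(a\circ_0b)_k$ lifts $[a,b](k)$, and $(a\circ_1b)_k$ is central.
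\end{lem}

\begin{proof}
We must show that the left side is an affine function of $p$ when $p+p'$ is fixed. As $L$ is perfect, we may assume $b=[b',b'']$ with $b',b''$ homogeneous. The Jacobi identity in $K$ gives
$$\{a(p),b(j+k)\}=\{[a,b'](p+j),b''(k)\}+\{b'(j),[a,b''](p+k)\}.$$
For fixed $p+j+k$, this has the form $F(p)=F_1(k)+F_2(j)$. Then $F(p+1)-F(p)=F_1(k-1)-F_1(k)$ for all $p$ and $k$, so $F$ is affine. The last assertion follows on projecting to $L$.
\end{proof}

For $0\le s<N$, let $A_{s,\m}$ and $B_{s,\m}$ be the spans of the series $a\circ_0b$ and $a\circ_1b$, respectively, with $\deg a+\deg b\in(s+N\Z,\m)$. For $u\in A_{s,\m}$ there is a unique $\bar u\in L_{s,\m}$ such that $u_p$ lifts $\bar u(p)$ for all $p$. The map $u\mapsto\bar u$ is onto $L_{s,\m}$, since $L$ is perfect. Let $U$ be the span of all series
$$u(x_0,\x)=\sum_{\m\in\Z^r}u^\m(x_0)\x^{-\m},\qquad u^\m\in A_{s,\m}+B_{s,\m},\quad s\text{ fixed}.$$
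Infinitely many $u^\m$ may be nonzero. The space $U$ embeds in $\mathcal{E}(W_K,r;N)$, with $W_K$ as in (\ref{e-univ}). By (\ref{e-circ}), all commutators in $U$ are killed by $(x_0-y_0)^2$. We set $V_K=\langle U\rangle$.

\begin{thm}\label{t-toroidal}
Assume $(*)$. The rule $Y_W(u;x_0,\x)=u(x_0,\x)$, $u\in U$, is an isomorphism between the category of uniformly restricted $K$-modules and the category of all $\sigma$-twisted $V_K$-modules.
\end{thm}

\begin{proof}
A uniformly restricted module is the quotient of a direct sum of copies of $W_K$ by a $K$-submodule. Since $U$ generates $V_K$, that submodule is a $V_K$-submodule. So the quotient has a unique twisted module structure of the required form. Homomorphisms agree for the same reason.

Conversely, let $W$ be a $\sigma$-twisted $V_K$-module. Identify $u\in A_{s,\m}+B_{s,\m}$ with $u(x_0)\x^{-\m}\in U$. Applying (\ref{e-component}) to $W_K$ gives $u_{-1,\m}\vac=u^\m$ for $u\in U$. Applying it to $W$ then gives
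$$Y_W(u;x_0,\x)=\sum_\m Y_W(u^\m;x_0,\x),$$
where the $\m$-th term involves only $\x^{-\m}$. For $u\in A_{s,\m}+B_{s,\m}$, write $u_p^W$ for the mode $u_{p,\m}$ on $W$.

Let $u\in A_{s,\m}$ and $v\in A_{s',\m'}$. By (\ref{e-circ}), the product $u_{j,\m}v$ in $V_K$ is $\bar u\circ_j\bar v$ for $j=0,1$, and is zero for $j\ge2$. Hence (\ref{e-comm}) gives
\begin{equation}\label{e-W}
[u_p^W,v_{p'}^W]=(\bar u\circ_0\bar v)^W_{p+p'}+p\,(\bar u\circ_1\bar v)^W_{p+p'-1}.
\end{equation}
In the same way, the modes of elements of $B_{s,\m}$ commute with all modes of elements of $U$.

For $p\in s/N+\Z$ put
$$M_{Np,\m}=\big\{(u_p+c_{p-1},\ u_p^W+c_{p-1}^W)\ \big|\ u\in A_{s,\m},\ c\in B_{s,\m}\big\}\subset K_{Np,\m}\oplus\End W.$$
By (\ref{e-circ}) and (\ref{e-W}), the external direct sum $M$ of these spaces is a graded Lie algebra under the componentwise bracket. Comparing these formulas for $(p,p')$ and $(p+1,p'-1)$ shows that $M$ is perfect. Its first projection has image $\{L,L\}=K$. If $u_p+c_{p-1}=0$, then $\bar u(p)=0$, so $\bar u=0$ and the corresponding element of $M$ is central by (\ref{e-W}). Thus $M$ is a perfect central extension of $K$, and so $M\cong K$. The second projection makes $W$ a $K$-module with $u(x_0,\x)=Y_W(u;x_0,\x)$ for all $u\in U$.

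It remains to see that $W$ is uniformly restricted. Choose finite-dimensional subspaces $A'_{s,\m}\subset A_{s,\m}$ which map onto $L_{s,\m}$. For each $w\in W$ there is a $p_0$ such that $u_pw=0$ for all $p\ge p_0$, all $s,\m$ and all $u\in A'_{s,\m}$. Otherwise there would be an $s$, distinct $\m_i$ and $u^{\m_i}\in A'_{s,\m_i}$ with $u^{\m_i}_{p_i}w\ne0$ and $p_i\to\infty$. Then the element $\sum_iu^{\m_i}(x_0)\x^{-\m_i}$ of $U$ would not be truncated on $w$.

Finally, let $x_1',\dots,x_k'$ be homogeneous lifts of homogeneous generators of $L$. They generate $K$, so $K=\sum_i[x_i',K]$. In this sum $K$ may be replaced by the span of the coefficients of the spaces $A'_{s,\m}$, since that span maps onto $L$. Applying the bound above to $w,x_1'w,\dots,x_k'w$, we obtain $K_{(n)}w=0$ for $n\gg0$.
\end{proof}

\section{Vertex algebras and quasi modules associated to extended affine Lie algebras}

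We now apply Section 2 to EALAs in the sense of Neher, in particular to the tame EALAs of \cite{AABGP}. Here $r\ge0$. The following facts are from \cite{N1,N2,N3}; see \cite{CNPY} for a summary.

A centerless Lie torus $L$ of nullity $r+1$ is a perfect Lie algebra graded by a lattice $\Lambda$ of rank $r+1$, with a compatible weight decomposition for a finite root system. We identify $\Lambda$ with $\Z\times\Z^r$ by choosing a basis. The subspaces of fixed degree and fixed nonzero weight have dimension at most one, and their nonzero elements are called \emph{root vectors}. Each root vector $e$ lies in an $\fsl_2$-triple $(e,h,f)$, where $f$ has the opposite weight and degree. Moreover:

\begin{itemize}
\item[(L1)] $L$ is generated by finitely many root vectors, $\dim L_\lambda<\infty$, and $L$ has a nondegenerate graded invariant form $(\cdot|\cdot)$, unique up to a scalar.
\item[(L2)] The centroid of $L$ is the group algebra $\bigoplus_{\mu\in\Gamma}\C\chi^\mu$ of a subgroup $\Gamma\subset\Lambda$, with $\deg\chi^\mu=\mu$.
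\item[(L3)] If $\Gamma$ has infinite index, then $L=\fsl_l(Q)$ for some $l\ge2$ and some quantum torus $Q=\bigoplus_{\lambda\in\Lambda}Q_\lambda$. In this case $\Gamma$ is the support of the center $Z(Q)$, and $\fgl_l(Q)=L\oplus Z(Q)I$.
\end{itemize}

For $\theta\in\Hom(\Lambda,\C)$, let $\partial_\theta$ act on $L_\lambda$ by $\theta(\lambda)$. The skew centroidal derivations form the Lie algebra
$$\CS=\bigoplus_{\mu\in\Gamma}\CS^\mu,\qquad\CS^\mu=\{\chi^\mu\partial_\theta\mid\theta(\mu)=0\}.$$
Let $D\subset\CS$ be a graded subalgebra such that $D^0$ separates the points of $\Lambda$, and let $Z$ be its graded dual. An \emph{affine cocycle} is a map $\tau(d,d')=\omega(d,d',\cdot)\in Z$, where $\omega$ is a scalar $3$-cocycle of degree zero on $D$ which vanishes when one argument lies in $D^0$.

For $\mu\in\Gamma$ and $\lambda\in\Lambda_\C=\Lambda\otimes\C$, let $c_\mu(\lambda)\in Z_\mu$ be the functional $\chi^{-\mu}\partial_\theta\mapsto\theta(\lambda)$. Note that $c_\mu(\mu)=0$. Every EALA of nullity $r+1$ has the form $E=E(L,D,\tau)=L\oplus Z\oplus D$, and every such triple defines an EALA. Here $D$ acts naturally on $L$, we have $[Z,L\oplus Z]=0$, and
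\begin{align}
[x,y]&=[x,y]_L+(\chi^{-\mu}x|y)\,c_\mu(\lambda)\qquad(x\in L_\lambda,\ y\in L_{\mu-\lambda}),\label{e-LL}\\
[\chi^\nu\partial_\theta,c_\mu(\lambda)]&=\theta(\mu)c_{\mu+\nu}(\lambda)+\theta(\lambda)c_{\mu+\nu}(\nu),\label{e-DZ}\\
[\chi^\mu\partial_\theta,\chi^\nu\partial_\eta]&=\chi^{\mu+\nu}\big(\theta(\nu)\partial_\eta-\eta(\mu)\partial_\theta\big)+\tau(\chi^\mu\partial_\theta,\chi^\nu\partial_\eta).\label{e-DD}
\end{align}
The last term of (\ref{e-LL}) is omitted if $\mu\notin\Gamma$.

The core of $E$ is $K=L\oplus Z$. We call $E$ \emph{nondegenerate} if $D^0=\CS^0$, and of \emph{maximal type} if $D=\CS$. In the latter case $K$ is the universal central extension of $L$. The two conditions coincide when $\Gamma=0$. A module has \emph{level} $\ell$ if the central element $\cent=c_0(e_0)$ acts as $\ell$. It is \emph{integrable} if all root vectors act locally nilpotently.

We attach fields to $L$ in two ways.

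\emph{Case I: $Ne_0\in\Gamma$ for some $N>0$.} Let $\zeta=\chi^{Ne_0}$ and let $G$ be the group of $N$-th roots of unity. For $a\in L_{s,\m}$ put
$$a^\sharp=\sum_{k\in\Z}(\zeta^ka)z^{-s-kN}.$$

\emph{Case II: $\Gamma\cap\Z e_0=0$.} Then (L3) applies. Put $N=1$ and fix $0\ne t\in Q_{e_0}$. There are scalars $q_\m$ with $ut=q_\m tu$ for $u\in Q_{s,\m}$. Let $G$ be the group they generate. For such $u$ and a complex $l\times l$ matrix $X$ put
$$(Xu)^\sharp=\sum_{k\in\Z}(Xt^ku)z^{-s-k}.$$
These are the usual quantum torus fields (cf.\ \cite{Li2,CLTW2}). In both cases, for a root vector $e$ we regard $e^\sharp$ as a field in $K$.

\begin{prop}\label{p-core}
Assume Case I, or assume that $E$ has maximal type. Then $K$ has a maximal $G$-system $\CC$ which contains the constant field $\cent$ and the fields $e^\sharp$ for all root vectors $e$. A $K$-module $W$ is restricted if and only if $a(z)W\subset W((z))$ for all $a\in\CC$.
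\end{prop}

\begin{proof}
In the last assertion only the ``if'' part needs proof.

In Case I, let $\bar\CC$ be the $R_G$-span of the fields $a^\sharp$. We have $x\cdot a^\sharp=[x,a]^\sharp$ and $(\zeta a)^\sharp=a^\sharp$. Thus, for $a\in L_{s,\m}$, the field $(a^\sharp)_p\cdot b^\sharp$ is $[a,b]^\sharp$ if $p\equiv s\pmod N$, and zero otherwise. So $\bar\CC$ is a $G$-system, and $L\cdot\bar\CC=\bar\CC$ because $L$ is perfect. The ring $R_G$ contains the indicator functions of the classes modulo $N$. Hence every element of $\bar\CC$ is congruent modulo $I_n\bar\CC$ to some $a^\sharp$ with $a\in L_{(n)}$. As $(a^\sharp)_n=a$, the system $\bar\CC$ is maximal.

Let $\CC$ be its preimage in $\CF(K)$, which is maximal by Proposition \ref{p-any}. It contains $\cent$ and all $e^\sharp$. Suppose that all fields in $\CC$ are truncated on $w\in W$, and fix $\m$. Since $\CC\supset\CF(Z)$, we have $Z_{n,\m}w=0$ for $n\gg0$. Modulo $Z$, the spaces $K_{n,\m}$ are spanned by the coefficients of finitely many fields. So $W$ is restricted.

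In Case II, for $u\in Q_{s,\m}$ and $v\in Q_{s',\m'}$ we have
$$(Xt^ku)\cdot(Yv)^\sharp=q_\m^{-k}\,\psi\,(XYuv)^\sharp-q_{\m'}^{k}\,(YXvu)^\sharp,$$
where $\psi\in R_G$ is given by $\psi(n)=q_\m^{n-s-s'}$. So the $R_G$-span of these fields is a $G$-system on $\fgl_l(Q)$. Its image is a $G$-system on $L\cong\fgl_l(Q)/Z(Q)I$. Let $\CC=K\cdot\CB$ be the maximal system of Proposition \ref{p-uce}. It contains $e^\sharp=\frac12(E_{ii}-E_{jj})\cdot e^\sharp$ for $e=E_{ij}u$, $i\ne j$. By (\ref{e-LL}), it also contains
$$(E_{12}t)\cdot E_{21}^\sharp-E_{12}\cdot E_{21}^\sharp=(E_{12}|E_{21})\,\cent.$$

If all $e^\sharp$ are truncated on $W$, then for fixed $\m$ each vector is killed by the root vectors of degree $(n,\m)$ for $n\gg0$. By (L1), we have $K=\sum_i[x_i,K]$ for finitely many root vectors $x_i$. So the weight zero part of $K_{n,\m}$ is spanned by brackets of the $x_i$ with root vectors of degree $(n,\m)-\deg x_i$. Hence $W$ is restricted.
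\end{proof}

Next we include the derivations. In nullity $2$, fields of the kind used below appear in \cite{CLT,CTY}.

\begin{de}
An affine cocycle $\tau$ on $\CS$ is \emph{polynomial} if, for $\mu=(p,\m)$ and $\nu=(p',\m')$ in $\Gamma$,
$$\tau(\chi^\mu\partial_\theta,\chi^\nu\partial_\eta)=c_{\mu+\nu}\big(P_{\m,\m'}(p,p';\theta,\eta)\big),$$
where each $P_{\m,\m'}$ is $\Lambda_\C$-valued, polynomial in $(p,p')$ and bilinear in $(\theta,\eta)$.
\end{de}

The zero cocycle is polynomial for every basis of $\Lambda$. So are the multiples of the cocycle $\theta(\nu)\eta(\mu)c_{\mu+\nu}(\mu)$ used in \cite{B,CLT}.

\begin{prop}\label{p-whole}
Assume Case I, and let $E$ have maximal type with $\tau$ polynomial. Put
$$E'=K\oplus\bigoplus_{\mu\ne0}\CS^\mu\oplus\{\partial_\theta\mid\theta(e_0)=0\}.$$
Then $E=E'\rtimes\C d_0$, where $d_0\in\CS^0$ acts on $E_{n,\m}$ by $n$, and the conclusions of Proposition \ref{p-core} hold with $E'$ in place of $K$.
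\end{prop}

\begin{proof}
By (\ref{e-DD}), $[\CS,\CS]$ has no component in degree zero. This gives the first assertion.

For $(s,\m)\in\Gamma$, define fields of degree $\m$, supported on $n\equiv s\pmod N$, by
$$c\langle\lambda\rangle_n=c_{(n,\m)}(\lambda_n),\qquad d\langle\theta\rangle_n=\chi^{(n,\m)}\partial_{\theta_n}.$$
Here $\lambda_n\in\Lambda_\C$ and $\theta_n\in\Hom(\Lambda,\C)$ are polynomials in $n$, and we require $\theta_n(n,\m)=0$ identically. Let $\CC$ be the span of these fields and of the $R_G$-multiples of the $a^\sharp$. It is stable under $R_G$. It contains $\cent$, which is $c\langle e_0\rangle$ for $(s,\m)=0$.

For $\m=0$, the requirement on $\theta_n$ says that $\theta_n(e_0)=0$. For $\m\ne0$, choose $\eta$ with $\eta(e_0)=0$ and $\eta(0,\m)=1$. If $\theta(k,\m)=0$, then $\theta_n=\theta-(n-k)\theta(e_0)\eta$ meets the requirement and has $\theta_k=\theta$. Thus the coefficients of $\CC$ span exactly $E'$, and finitely many fields suffice for each $\m$. This also proves the statement about restricted modules.

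Let $a,b$ be two fields of the forms $x^\sharp$, $c\langle\lambda\rangle$, $d\langle\theta\rangle$, with degrees $\m,\m'$ and supported on the classes $s,s'$. Take $p\equiv s$ and $n\equiv s+s'$. We claim that $[a_p,b_{n-p}]=\sum_jp^j(u_j)_n$ for finitely many $u_j\in\CC$ independent of $p$ and $n$. There are four nontrivial cases.
\begin{itemize}
\item For $x^\sharp$ and $y^\sharp$, formula (\ref{e-LL}) gives $([x,y]^\sharp)_n$ plus a multiple of $c_{(n,\m+\m')}((p,\m))$. The multiple is independent of $p$ and $n$, since the centroid is self-adjoint for $(\cdot|\cdot)$.
\item For $d\langle\theta\rangle$ and $y^\sharp$, the bracket is $\theta_p(n-p,\m')\,((\chi^{(s,\m)}y)^\sharp)_n$.
\item For $d\langle\theta\rangle$ and $c\langle\lambda\rangle$, the claim is immediate from (\ref{e-DZ}).
\item For two fields of type $d$, the cocycle term has the required form by hypothesis. The other term of (\ref{e-DD}) is $\chi^{(n,\m+\m')}\partial_\xi$, where $\xi$ is a polynomial in $(p,n)$ with $\xi(n,\m+\m')=0$ identically. Each coefficient of $p^j$ in $\xi$ satisfies the same identity.
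\end{itemize}
This proves the claim, so $\CC$ is a $G$-system.

Modulo $I_k\CC$, a field of degree $\m$ is congruent to a field $a^\sharp+c\langle\lambda\rangle+d\langle\theta\rangle$ supported on the class of $k$, with $a\in L_{k,\m}$. The last two terms are absent if $(k,\m)\notin\Gamma$. Suppose that the $k$-th coefficient vanishes. Then $a=0$ and $\theta_k=0$. Since $D=\CS$, we also have $\lambda_k=\kappa\,(k,\m)$ for some $\kappa\in\C$. Subtracting $\kappa\,(n,\m)$ from $\lambda_n$ does not change $c\langle\lambda\rangle$, so we may assume $\lambda_k=0$. Now $\lambda_n$ and $\theta_n$ are divisible by $n-k$, and $\theta_n/(n-k)$ still meets the requirement. So the field lies in $I_k\CC$, and $\CC$ is maximal.
\end{proof}

To treat integrability we reduce to affine $\fsl_2$, as in \cite{Li1,CTY}. We use the following known result (\cite{Li1,DLM}; see also \cite[Section 6.6]{LL}). A nonzero restricted $\widehat{\fsl}_2$-module of level $k$ is integrable if and only if $k\in\N$ and $e(x)^{k+1}=f(x)^{k+1}=0$ on it. For a root vector $e$ of $L$ with $\fsl_2$-triple $(e,h,f)$, put
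$$\ell_e=N(e|f)\,\ell.$$

\begin{lem}\label{l-int}
A nonzero restricted $K$-module $W$ of level $\ell$ is integrable if and only if, for every root vector $e$, we have $\ell_e\in\N$ and $e^\sharp(z)^{\ell_e+1}=0$ on $W$.
\end{lem}

\begin{proof}
In Case I put $e^{[k]}=\zeta^ke$ and $f^{[k]}=\zeta^kf$. In Case II write $e=E_{ij}u$ and $f=E_{ji}u^{-1}$, and put $e^{[k]}=E_{ij}t^ku$ and $f^{[k]}=E_{ji}u^{-1}t^k$. In both cases let $h^{[k]}=[e,f^{[k]}]\in K$.

The elements $e^{[k]}$ commute with each other, and so do the $f^{[k]}$. Note that $c_{ne_0}(e_0)=0$ for $0\ne ne_0\in\Gamma$. Hence (\ref{e-LL}) gives
\begin{gather*}
[e^{[k]},f^{[n]}]=h^{[k+n]}+k\delta_{k+n,0}N(e|f)\cent,\\
[h^{[k]},e^{[n]}]=2e^{[k+n]},\qquad[h^{[k]},f^{[n]}]=-2f^{[k+n]}.
\end{gather*}
The Jacobi identity then gives $[h^{[k]},h^{[n]}]=2k\delta_{k+n,0}N(e|f)\cent$. So $W$ is a restricted $\widehat{\fsl}_2$-module of level $\ell_e=\ell_f$. Up to monomial factors and substitutions $x=gz^N$, its currents $e(x)$ and $f(x)$ are $e^\sharp(z)$ and $f^\sharp(z)$. All the $e^{[k]}$ and $f^{[k]}$ are root vectors, so the lemma follows from the result quoted above.
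\end{proof}

Let $\fd$ be a subspace of $\CS^0$, and let $V$ be a $\Z^r$-graded vertex algebra with an action of $G$. A \emph{quasi $(V,\fd)$-module} is a quasi $V$-module with an action of the abelian Lie algebra $\fd$ such that each $d=\partial_\theta\in\fd$ satisfies (\ref{e-der}) for all homogeneous $v\in V$. This is how the degree derivation is treated in \cite{CTY}. Our main theorem now follows.

\begin{thm}\label{t-main}
Let $E=E(L,D,\tau)$ be an EALA of nullity $r+1\ge1$ with core $K$. Assume that $E$ is nondegenerate or that $\Gamma\ne0$. If $\Gamma\ne0$, choose the basis of $\Lambda$ so that a positive multiple of $e_0$ lies in $\Gamma$. Let $(\fe,\fd)$ be one of the following pairs:
\begin{itemize}
\item[(a)] $\fe=K$ and $\fd=0$;
\item[(b)] $\fe=K\rtimes D^0$ and $\fd=D^0$;
\item[(c)] $\fe=E$, where $E$ has maximal type and $\tau$ is polynomial, with $\fd=\C d_0$ if $\Gamma\ne0$ and $\fd=D^0$ if $\Gamma=0$.
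\end{itemize}
Then for every $\ell\in\C$ there is a $\Z^r$-graded vertex algebra $V(\ell)$ with an action of $G$ such that the following statements hold.

(1) The category of restricted $\fe$-modules of level $\ell$ is isomorphic to the category of quasi $(V(\ell),\fd)$-modules. The isomorphism preserves underlying spaces, and $Y_W(e^\sharp,z)=e^\sharp(z)$ for every root vector $e$.

(2) Suppose that all $\ell_e$ lie in $\N$, and let $J$ be the $G$-stable ideal generated by the vectors $(e^\sharp_{(-1)})^{\ell_e+1}\vac$. Then the integrable restricted $\fe$-modules of level $\ell$ correspond exactly to the quasi $(V(\ell)/J,\fd)$-modules. If some $\ell_e\notin\N$, there is no nonzero integrable restricted module of level $\ell$.

In (a) and (b), every basis of $\Lambda$ is allowed if $E$ has maximal type or $\Gamma$ has finite index.
\end{thm}

\begin{proof}
If $\Gamma=0$, then $E$ is nondegenerate, so it has maximal type and equals $K\rtimes D^0$. In this case (c) coincides with (b). If $\Gamma\ne0$, the chosen basis puts us in Case I, and so does every basis when $\Gamma$ has finite index. Thus in every case $\fe=\fa\rtimes\fd$, where $\fa$ is $K$ or $E'$, and Proposition \ref{p-core} or \ref{p-whole} provides a maximal $G$-system $\CC$ on $\fa$.

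By those propositions and Theorem \ref{t-CLTW}, the restricted $\fa$-modules are exactly the quasi $V_\CC$-modules. An action of $\fd$ extends an $\fa$-module structure to $\fe$ precisely when (\ref{e-der}) holds on $\CC$. By Lemma \ref{l-basic}(c), it then holds on $V_\CC$. Let $V(\ell)$ be the quotient of $V_\CC$ by the ideal generated by $\cent-\ell\vac$, which is graded and $G$-stable. Lemma \ref{l-basic}(a) gives (1).

Each field $e^\sharp(z)$ commutes with itself. So Lemma \ref{l-basic}(b) gives
$$Y_W\big((e^\sharp_{(-1)})^{k}\vac,z\big)=e^\sharp(z)^{k}\qquad(k\in\N).$$
Statement (2) now follows from Lemmas \ref{l-int} and \ref{l-basic}(a).
\end{proof}

\begin{rem}\label{r-degenerate}
The only cores not covered by Theorem \ref{t-main} are those of degenerate EALAs with $\Gamma=0$. Such a core is the quotient of the core of $E(L,\CS,0)$ by a finite-dimensional central subspace. Its restricted modules are therefore the quasi modules on which finitely many central elements act as zero. We do not claim that this subcategory is itself the category of all quasi modules for a vertex algebra.
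\end{rem}

\section{Lie algebras which are not spanned by local fields}

In this section we show that Theorems \ref{t-toroidal} and \ref{t-main}(c) become false if their hypotheses are omitted. By (L1) and (L2), a centerless Lie torus satisfies $(*)$ exactly in Case I.

\begin{prop}\label{p-sharp}
In Case II, there is no finite group $H\subset\C^\times$ for which $L$ is spanned by the coefficients of pairwise $H$-local homogeneous fields.
\end{prop}

\begin{proof}
No power $t^k$ with $k\ne0$ is central in $Q$. So there is a nonzero $u\in Q_{0,\m}$ with $ut=qtu$, where $q$ is not a root of unity. Suppose that such fields exist. By Corollary \ref{c-closure}, they lie in a graded $L$-stable space $\CC$ of pairwise $H$-local fields. Projecting onto a weight space for the diagonal matrices, we find $a,a'\in\CC$ with
$$a_n=\alpha(n)E_{12}t^nu,\qquad a'_n=\beta(n)E_{12}t^n,\qquad\alpha(0)=\beta(0)=1.$$

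Applying $E_{21}u^{-1}$ twice to $a$ shows that $\CC$ contains the field $b$ with $b_n=\alpha(n)E_{21}u^{-1}t^n$. Since
$$[a_p,b_{-p}]=\alpha(p)\alpha(-p)(E_{11}-E_{22}),$$
the function $P_1(p)=\alpha(p)\alpha(-p)$ lies in $R_H$. Likewise $P_2(p)=\beta(p)\beta(-p)$ lies in $R_H$.

The space $\CC$ also contains the field $h$ with $h_n=[a'_n,E_{21}]=\beta(n)(E_{11}-E_{22})t^n$. We have $[h_p,a_{-p}]=P_3(p)E_{12}u$, where $P_3(p)=\beta(p)\alpha(-p)(1+q^p)$. So $P_3\in R_H$, and
$$P_3(p)P_3(-p)=P_1(p)P_2(p)(2+q^p+q^{-p}).$$
The cosets $H$, $qH$ and $q^{-1}H$ are distinct. Comparing the terms belonging to $qH$ gives $P_1P_2=0$. This contradicts $P_1(0)P_2(0)=1$.
\end{proof}

Vertex operators on a twisted module for a toroidal vertex algebra are local in $x_0$. Suppose that series of the form $x_0^{-k}\sum a_{n,\m}x_0^{-n/N}\x^{-\m}$, with $a_{n,\m}\in K_{n,\m}$, act as vertex operators on the faithful module $W_K$. Put $z=x_0^{1/N}$. Their $\x$-components then give pairwise $H$-local fields, where $H$ is the group of $N$-th roots of unity. In Case II their coefficients cannot span $K$. Hence, for Lie tori, a correspondence of the form in Theorem \ref{t-toroidal} exists if and only if $\Gamma\cap\Z e_0\ne0$.

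Similarly, vertex operators on a quasi module are pairwise $\C^\times$-local, by the commutator formula of \cite{CLTW1}. The module $W_E$ is faithful and restricted. So a correspondence as in the proof of Theorem \ref{t-main}(c) requires the following property.
\begin{quote}
(P)\ For some basis of $\Lambda$, there are pairwise $\C^\times$-local homogeneous fields in $E$ whose coefficients span a subspace of finite codimension containing $K$.
\end{quote}

\begin{prop}\label{p-counter}
(a) In every nullity $\ge2$, property (P) fails for some EALA whose centerless core is an untwisted multiloop algebra.

(b) In every nullity $\ge3$, property (P) fails for some EALA of maximal type.
\end{prop}

\begin{proof}
Suppose that (P) holds. By Corollary \ref{c-closure}, the fields lie in a graded $K$-stable space $\CC$ of pairwise local fields. For all but finitely many $\lambda$, every element of $E_\lambda$ is a coefficient of a homogeneous field in $\CC$.

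(a) Let $L=\g\otimes\C[\Lambda]$ with $\g$ simple. Fix a basis $\epsilon_0,\dots,\epsilon_r$ of $\Lambda$, and let $\partial_0,\dots,\partial_r$ be the dual degree derivations. Take $\Lambda_+=\sum_i\N\epsilon_i$, $D=\bigoplus_{\mu\in\Lambda_+}\CS^\mu$ and $\tau=0$.

Whatever $e_0$ is, each line $\lambda+\Z e_0$ contains a half-line which misses $\Lambda_+$. So for homogeneous $a,b\in\CC$, the image of $p\mapsto a_p\cdot b$ in $\CF(E/K)$ vanishes on a half-line, and hence identically. Thus all coefficients of $\CC$ commute modulo $K$. This is impossible, since $[\chi^{k\epsilon_0}\partial_1,\chi^{k\epsilon_1}\partial_0]\ne0$ in $D$ for every $k>0$.

(b) Let $Q=Q'\otimes\C[u^{\pm1}]$, where $Q'$ is a quantum torus in $r\ge2$ variables with center $\C$. Take $L=\fsl_2(Q)$ and $D=\CS$. Then $\Gamma=\Z\gamma$ with $\gamma=\deg u$, and $\bigoplus_{k\ne0}\CS^{k\gamma}$ is an abelian ideal of $\CS$. Hence every alternating $3$-form of degree zero which vanishes on $\CS^0$ is a cocycle.

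Fix $\eta\ne0$ with $\eta(\gamma)=0$. For $k\ne0$ choose a functional $\varepsilon_k$, supported on $\CS^{k\gamma}$, with $\varepsilon_k(u^k\partial_\eta)=1$. Let $\tau$ be the affine cocycle defined by
$$\omega=\sum_{k\in\{10,\,10^2,\,10^3,\dots\}}\varepsilon_k\wedge\varepsilon_{2k}\wedge\varepsilon_{-3k}.$$
For each choice of $e_0$ we produce a nonzero $\C^\times$-polynomial with finite support, which is a contradiction.

First let $e_0=\pm\gamma$. The sign only reverses the indexing, so take $e_0=\gamma$. For a large power $k$ of $10$, there are $a,b\in\CC$ of degree $0$ with $a_k=u^k\partial_\eta$ and $b_{2k}=u^{2k}\partial_\eta$. Consider the $Z$-component of $[a_p,b_{3k-p}]$. For $p\ne0,3k$, formulas (\ref{e-LL}) and (\ref{e-DZ}) contribute nothing to it, because $c_{3k\gamma}(\gamma)=0$ and every derivation $\chi^\nu\partial_\theta$ involved has $\theta(\gamma)=0$. The contribution of $\tau$ vanishes unless $p\in\{k,2k\}$, and it is nonzero for $p=k$. So this component is a nonzero function of $p$ with finite support.

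Otherwise $e_0$ and $\gamma$ are linearly independent. Choose $\theta$ with $\theta(\gamma)=0$ and $\theta(e_0)=1$, and choose $0\ne t\in Q_{e_0}$. For large $k$ there is a homogeneous $a\in\CC$ with $a_{p_0}=u^k\partial_\theta$ for some $p_0$. Under $\fsl_2(\C)\subset K$, the algebra $E$ is the sum of $\fsl_2(\C)\otimes Q$ and the invariants. Using the Casimir operator, we may assume that $a$ is invariant. For $p\ne p_0$ the degree of $a_p$ is not in $\Gamma$, so $a_p\in\C\,u^kt^{p-p_0}I$.

Projecting onto a weight space, we also find $b\in\CC$ with $b_n\in\C E_{12}t^n$ for all $n$ and $b_1=E_{12}t$. Then $a_p\cdot b=0$ for $p\ne p_0$, whereas $[a_{p_0},b_1]=E_{12}u^kt\ne0$. So $p\mapsto a_p\cdot b$ is nonzero with finite support.
\end{proof}

\end{document}
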